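\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\np}{\textsf{NP}}
\newcommand{\nexp}{\textsf{NEXPTIME}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\dist}{dist}

\title{Tight Bounds for Integer Programming with GCD Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the size of the smallest solutions of integer programs with
greatest common divisor constraints. D\'efossez, Haase, Mansutti and P\'erez
[SODA 2024] proved a polynomial bound for constraints $\gcd(f,g)\sim d$, where
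$f$ and $g$ are linear, $d$ is a constant, and $\sim$ is one of
$\le,=,\ne,\ge$. For $n$ variables, $k$ such constraints and $\ell$-bit data,
we show that the worst-case bit length of an entry is $\Theta(kn\ell)$ for
feasible solutions and $\Theta(k^2n\ell)$ for optimal ones. The upper bounds
continue to hold for GCDs with any number of arguments, and with arbitrary
linear right-hand sides for $\le$ and $\ne$. If $r$ of the constraints have the
relation $=$ or $\ge$ and a non-constant right-hand side, both bounds are
multiplied by $2^{\Theta(r)}$. Hence feasibility is in \np{} as long as $r$ is
logarithmic, whereas unrestricted $r$ gives the \nexp-complete existential
theory of addition and divisibility. Our main tool is a potential function,
built from heights of rational subspaces, that amortizes the cost of bringing a
system into increasing form.
\end{abstract}

\section{Background and overview of main results}

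Borosh and Treybig~\cite{BT76} and von zur Gathen and Sieveking~\cite{GS78}
placed integer programming in \np{} by bounding its smallest solutions. The
answer is known precisely: a feasible system of linear inequalities with $n$
variables and $\ell$-bit data has a solution whose entries have
$O(n(\ell+\log n))$ bits, and no better bound holds in general. This paper
gives an equally precise answer for integer programs that may also constrain
greatest common divisors (GCDs). We consider \emph{GCD programs}, that is,
programs over $x\in\ZZ^n$ of the form
\begin{align*}
\text{minimize}\quad & c^\intercal x\\
\text{subject to}\quad & Ax\le b\\
& \gcd F_i(x)\sim_i h_i(x), \qquad 1\le i\le k.
\end{align*}
Here $n,k\ge1$, each $F_i$ is a non-empty finite set of linear polynomials,
each $h_i$ is a linear polynomial, all data are integers, and
${\sim_i}\in\{\le,=,\ne,\ge\}$. We write $\gcd F(x)$ for the non-negative GCD
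of the values $f(x)$, $f\in F$; it is $0$ if all these values are $0$. A GCD
constraint is \emph{rigid} if $\sim_i$ is $=$ or $\ge$ and $h_i$ is not
constant. Throughout, $r$ denotes the number of rigid constraints, and $\ell$
is an integer such that $n$, $k$ and the absolute values of all numbers in the
program are less than $2^\ell$. Logarithms are in base $2$, and all implied
constants are absolute.

D\'efossez, Haase, Mansutti and P\'erez~\cite{DHMP24} introduced the problem
IP-GCD, in which every $F_i$ consists of two polynomials and every $h_i$ is a
positive constant. They showed that its feasible and optimal solutions can be
taken of polynomial bit length. The polynomial in their proof has degree in the
hundreds. Our main result replaces it by the optimal one, and covers all GCD
programs.

\begin{theorem}\label{thm:main}
Every feasible GCD program has a solution whose entries have bit length at most
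$2^{O(r)}\cdot kn\ell$. If it has an optimal solution, then it has one whose
entries have bit length at most $2^{O(r)}\cdot k^2n\ell$.
\end{theorem}

Neither bound depends on the number of inequalities or on the sizes of the
sets~$F_i$. Both are attained, up to the constant in the exponent.

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large, $k\ge4$, $0\le r\le\min(n,k)/2$ and
$n,k<2^\ell$. Among the GCD programs with parameters at most $n,k,r,\ell$ and
with two polynomials in every $F_i$, there are
\begin{itemize}
\item[(a)] a feasible one in which every solution has an entry of bit length
$\Omega(2^{r/2}kn\ell)$, and
\item[(b)] one that has optimal solutions, each of which has an entry of bit
length $\Omega(2^{r/2}k^2n\ell)$.
\end{itemize}
For $r=0$, both are instances of IP-GCD.
\end{theorem}

For IP-GCD the worst-case bit lengths are thus $\Theta(kn\ell)$ and
$\Theta(k^2n\ell)$. In classical integer programming there is no such gap
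between feasible and optimal solutions. Theorem~\ref{thm:main} also enlarges
the class of problems known to be in \np.

\begin{corollary}\label{cor:np}
For every constant $C\ge0$, the following problems are \np-complete, where $S$
is the size of the input.
\begin{itemize}
\item[(a)] Feasibility of GCD programs with at most $C\log S$ rigid
constraints.
\item[(b)] Satisfiability of positive Boolean combinations of linear
inequalities, non-rigid GCD constraints, non-divisibilities $f\nmid g$ and
divisibilities $f\mid g$ between linear polynomials, if the divisibilities have
at most $C\log S$ distinct non-constant left-hand sides.
\end{itemize}
\end{corollary}

\subsection{The upper bound at a glance}

A divisibility $f\mid g$ can be written as $\gcd(f,g)=|f|$, and conversely GCDs
are existentially definable from divisibility. The feasibility problem for GCD
programs is therefore a form of the existential theory of
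$(\ZZ,0,1,+,\le,\mid)$. This theory was shown decidable by
Lipshitz~\cite{Lip78} and Bel'tyukov~\cite{Bel80}. Lechner, Ouaknine and
Worrell~\cite{LOW15} bounded the bit length of its smallest solutions by an
exponential in a polynomial of the input size, and Barros, Cadilhac and
P\'erez~\cite{BCP26} recently proved it \nexp-complete. Some bound on $r$ is
thus needed in Corollary~\ref{cor:np} unless $\np=\nexp$. By
Theorem~\ref{thm:lower}, a logarithmic bound is the weakest one that guarantees
solutions of polynomial bit length.

Besides IP-GCD, several fragments are known to be in \np. They include formulae
with a fixed number of variables~\cite{Lip81,LOW15} and systems in increasing
form~\cite{DHMP24}. Divisibilities with a single non-constant divisor are
covered by the work of Mansutti and Starchak~\cite{MS25} on one-parametric
Presburger arithmetic. The closest extension of~\cite{DHMP24} is due to Carroll
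and Elder~\cite{CE26}. They allow any number of arguments in constraints
$\gcd F=d$ and $\gcd F\le d$ with constant $d$, and obtain a polynomial bound by
a reduction to IP-GCD.

We keep the two phases of Lipshitz' method. The first phase adds linear
equations until the system is \emph{increasing}. Informally, this means that
whenever $z$ is forced to divide a polynomial $g$ that is not a multiple of
$z$, the inequalities allow $g$ to be much larger than $z$. The second phase
assembles an integer solution from $p$-adic ones. As in~\cite{DHMP24}, it
proceeds in layers and uses a sieve to avoid accidental common factors.

The main difference is that we do not translate GCD constraints into
divisibilities. That translation turns the arguments of a GCD into divisors. In
our treatment only the $r$ rigid constraints contribute a divisor, and hence a
layer. The next three subsections describe the ingredients.

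\subsection{Small solutions to systems of non-congruences}

The second phase produces $s$ non-zero integers with at most $\omega$ prime
factors each. For every one of these integers, it has to avoid one residue
class modulo each prime factor. The Chinese-remainder-type theorem
of~\cite[Theorem~3]{DHMP24} does this with a number of bits that is at least
quadratic in $s$. As $s$ is of order $k$ when $r=0$, we need the following
variant, proved in Section~\ref{sec:sieve}. Like that theorem, it rests on
Brun's pure sieve~\cite{Bru15}.

\begin{lemma}\label{lem:sieve}
Let $s\ge2$ and $\omega\ge1$ be integers. For $1\le i\le s$, let $P_i$ be a set
of at most $\omega$ primes, all greater than $2s$, and let $c_{i,p}\in\ZZ$ for
$p\in P_i$. Every interval of length $2^{O(\omega+s\log s)}$ contains an
integer $\tau$ with $\tau\not\equiv c_{i,p}\pmod p$ for all $i$ and all
$p\in P_i$.
\end{lemma}

\subsection{Reaching increasing form}

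The equations of the first phase have the shape $g=\rho z$, where the quotient
$\rho$ is bounded in terms of the current system. Each may multiply the bit
length of the system by a constant. Moreover, their number is not bounded in
terms of $r$. For instance, an equation may make $f$ and $g$ proportional. A
constraint $\gcd(f,g)\le h$ then becomes a linear inequality, which may bound a
further quotient. Estimating the equations one at a time gives a bound that is
exponential in $n$.

In Section~\ref{sec:structure} we estimate them all together. We measure the
subspace $W$ defined by the current equations by its height, the covolume of
its integer points. To the $j$-th smallest divisor we attach a number
$\Theta_j\ge1$, which acts as a budget for its future equations. If these
equations have cost $\kappa\ge1$, then the height of $W$ grows by a factor of at
most $\kappa$ and $\Theta_j$ is divided by~$\kappa$. The budgets of smaller
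divisors grow by at most $\kappa$, and those of larger divisors do not grow.
The product of the height of $W$ and the powers $\Theta_j^{2^j}$ therefore does
not increase, however many such equations are added.

\subsection{From local to global solutions}

In Section~\ref{sec:global} we construct a small solution inside $W$. We
collect all exceptional primes in one integer $D$, a product of $2^{O(r)}k$
small factors, and find local solutions of small valuation at these primes. We
then fix the solution in $r+1$ layers. Each layer multiplies the bit length by
a constant times one plus the number of divisors that it fixes. This gives the
first bound of Theorem~\ref{thm:main}. The second follows in
Section~\ref{sec:final} by adding the optimal value to the program as a
constant. That section also contains the lower bounds.

\subsection{Conclusion and future work}

Theorems~\ref{thm:main} and~\ref{thm:lower} settle the order of magnitude of
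the smallest feasible and optimal solutions for every fixed $r$, and show that
the dependence on $r$ is singly exponential. We do not determine the base of
this exponential. It would also be interesting to see which problems that
reduce to addition and divisibility can be expressed with few distinct
divisors, since Corollary~\ref{cor:np} would place them in \np.

\section{A sieve for non-congruences}\label{sec:sieve}

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
Let $\nu_p\le s$ be the number of forbidden classes modulo
$p\in\bigcup_iP_i$, and put $\delta_p=\nu_p/p<1/2$. For each such prime
$p\le\omega$, fix an allowed class. By the Chinese remainder theorem (CRT) and
Chebyshev's bound $\prod_{p\le\omega}p\le4^\omega$, this defines an arithmetic
progression with difference at most $4^\omega$. The difference is coprime to
the primes in $P=\{p\in\bigcup_iP_i:p>\omega\}$, and we have
$\sum_{p\in P}\nu_p\le s\omega$ and $\sum_{p\in P}\delta_p\le s$.

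Take $K$ consecutive terms of the progression. For $E\subseteq P$, write
$\nu_E$ and $\delta_E$ for the products of $\nu_p$ and $\delta_p$ over $p\in E$.
The number of terms that are forbidden modulo every $p\in E$ differs from
$K\delta_E$ by at most $\nu_E$. We truncate the inclusion--exclusion formula at
the odd depth $6s-1$. By the Bonferroni inequalities, the number of allowed
terms is at least
\[
K\sum_{|E|<6s}(-1)^{|E|}\delta_E-(s\omega+1)^{6s-1}.
\]
The same inequalities at the even depth $6s$, together with
$1-\delta\ge4^{-\delta}$ for $0\le\delta\le1/2$, give
\[
\sum_{|E|<6s}(-1)^{|E|}\delta_E
\ge\prod_{p\in P}(1-\delta_p)-\sum_{|E|=6s}\delta_E
\ge4^{-s}-\frac{s^{6s}}{(6s)!}\ge4^{-s}-2^{-6s}\ge\frac{4^{-s}}2 .
\]
Hence there is an allowed term when $K=2\cdot4^s(s\omega+1)^{6s}$. As
$s\log\omega\le s\log s+\omega$, we have
$\log(4^\omega K)=O(\omega+s\log s)$.
\end{proof}

\section{Increasing form on a subspace of small height}\label{sec:structure}

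Put $N=n+k+1$. For $1\le j\le n$, let $B_j$ be $N^2$ times the largest absolute
value of a coefficient of $x_j$ in the constraints, or $N^2$ if all these
coefficients vanish. Define $B_0$ in the same way from the constant terms, and
put
\[
\sigma=\log(B_0B_1\cdots B_n)=O(n\ell).
\]
This section and the next prove the following statement.

\begin{proposition}\label{prop:main}
Let $x^*$ be a solution of a GCD program. There is a solution $x$ whose entries
have bit length at most $2^{O(r)}k\sigma$, with the following property. For
every row $A_j$ of $A$, either $A_jx=A_jx^*$, or $A_j$ is unbounded below on
the set of solutions.
\end{proposition}

\paragraph{Assumptions and basic definitions.}
Fix $x^*$. We may assume that $\gcd F_i(x^*)\ge1$ for all $i$. Otherwise we
replace the $i$-th constraint by the trivial constraint $\gcd\{1\}\le1$, the
equations $f=0$ for $f\in F_i$, and whichever of $h_i\le-1$, $h_i=0$, $h_i\ge1$
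holds at $x^*$. This keeps $x^*$, creates no new solution, and increases
$\sigma$ by at most $1$.

We work in $\QQ^N$ with coordinates $(x_0,x_1,\dots,x_n,\gamma_1,\dots,\gamma_k)$.
The polynomials of the program become linear forms by multiplying their
constant terms by $x_0$. Put
\[
X^*=(1,\,x^*,\,\gcd F_1(x^*),\dots,\gcd F_k(x^*)).
\]
We use the following terms.
\begin{itemize}
\item The \emph{rows} are the forms $b_jx_0-A_jx$; the forms $x_0$ and
$\gamma_1,\dots,\gamma_k$; for each $1\le j\le n$, one of $\pm x_j$ that is
non-negative at $X^*$; the forms $h_i-\gamma_i$ with ${\sim_i}\in\{\le,=\}$;
and the forms $\gamma_i-h_i$ for rigid constraints. All rows are non-negative
at $X^*$.
\item The \emph{divisors} are $z_0=x_0$ and the coordinates $\gamma_i$ of the
rigid constraints. We name the latter $z_1,\dots,z_r$, in such a way that
$1=z_0(X^*)\le z_1(X^*)\le\dots\le z_r(X^*)$.
\item The \emph{rules} are $F_i\to\{\gamma_i\}$ for all $i$,
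$\{\gamma_i\}\to F_i$ for rigid constraints, and
$\{x_0\}\to\{\text{all coordinates}\}$. For each rule $F\to G$, the integer
$\gcd F(X^*)$ divides $\gcd G(X^*)$.
\end{itemize}
Given a subspace $W$, we regard forms as elements of its dual $W^*$ by
restriction. A subspace $M\subseteq W^*$ is \emph{closed} if $F\subseteq M$
implies $G\subseteq M$ for every rule $F\to G$. We write $\cl(F)$ for the least
closed subspace containing $F$. It is a rational analogue of the divisibility
modules of~\cite{LOW15,DHMP24}.

We use the Euclidean norm given by
$\norm X^2=\sum_jB_j^2x_j^2+\sum_i\gamma_i^2$, and the dual norm on forms. The
forms coming from the polynomials of the program have norm at most $1/N$. Call
a form \emph{short} if it has integer coefficients and norm at most
$\eta=1+1/N$. All rows and all forms occurring in rules are short. Note that
$\eta^N<3$.

For a lattice $\Lambda\subseteq\ZZ^N$, let $\det\Lambda$ be its covolume in its
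own span, with $\det\{0\}=1$. Its square is a Gram determinant, hence a
positive integer. For a subspace $T\subseteq\QQ^N$, put $L_T=T\cap\ZZ^N$. The
\emph{height} of $T$ is $H(T)=\det L_T\ge1$.

Our aim in this section is the following result. Property (S2) is our version
of increasing form.

\begin{proposition}\label{prop:structure}
There are subspaces $W\supseteq U_0\supseteq\dots\supseteq U_r$ with $X^*\in W$
and $\log H(W)=O(2^r(\sigma+r))$ that have the following properties. Here
$V_j\subseteq W^*$ is the space of forms vanishing on $U_j$.
\begin{itemize}
\item[(S1)] Each $V_j$ contains $z_j$ and is spanned by rows. There is a point
of $U_j$ at which all rows outside $V_j$ are positive.
\item[(S2)] $\cl(z_j)\cap V_j=\QQ z_j$ for $0\le j\le r$.
\item[(S3)] If $F_i$ spans a line in $W^*$, then $\gamma_i$ lies on this line
and $\gcd F_i(X)=|\gamma_i(X)|$ for all $X\in L_W$.
\end{itemize}
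\end{proposition}

\subsection{Inequalities for heights}

We use two standard facts about a lattice $\Lambda\subseteq\ZZ^N$. If $g$ is a
form on the span of $\Lambda$ with $g(\Lambda)=c\ZZ$ and $c>0$, then
\begin{equation}\label{eq:cut}
\det(\Lambda\cap\ker g)=\det\Lambda\cdot\norm g/c,
\end{equation}
where the norm is taken on that span. Indeed, consecutive level sets of $g$
that meet $\Lambda$ are at distance $c/\norm g$. Next, for every subspace $T$,
\begin{equation}\label{eq:submod}
\det(\Lambda\cap T)\cdot\det(\Lambda+L_T)\le\det\Lambda\cdot H(T).
\end{equation}
To see this, extend a basis of $\Lambda\cap T$ to one of $\Lambda$. The added
vectors also extend a basis of $L_T$ to one of $\Lambda+L_T$. Their projections
orthogonal to $T$ span no more volume than their projections orthogonal to
$\Lambda\cap T$. Inequality~\eqref{eq:submod} is the lattice form of the height
inequality of Schmidt~\cite{Sch91} and Struppeck and Vaaler~\cite{SV90}.

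For subspaces $U$ and $Z$ that do not contain $X^*$, define
\[
\alpha(U)=\det(L_U+\ZZ X^*)=H(U)\dist(X^*,U),\qquad \beta(Z)=H(Z)/d(Z),
\]
where $d(Z)$ is the largest integer $d$ with $X^*\in L_Z+d\ZZ^N$. Equivalently,
$d(Z)$ is the GCD of the coordinates of $X^*$ in the free module $\ZZ^N/L_Z$.
Thus $\alpha$ and $\beta$ are small for subspaces of small height that are
close to $X^*$, in the real and in the modular sense respectively.

\begin{lemma}\label{lem:ab}
Let $U,Z,T$ be subspaces with $X^*\notin U+Z$ and $X^*\in T$. Then
\begin{itemize}
\item[(a)] $H(U+Z+\QQ X^*)\le\alpha(U)\beta(Z)$;
\item[(b)] $\alpha(U\cap T)\le\alpha(U)\,H(T)/H(U+T)$;
\item[(c)] $\beta(Z\cap T)\le\beta(Z)\,H(T)/H(Z+T)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $X^*=\zeta+dY$ with $d=d(Z)$, $\zeta\in L_Z$ and $Y\in\ZZ^N$. The left
side of (a) is at most $H(U+Z)\dist(Y,U+Z)$. The first factor is at most
$H(U)H(Z)$ by~\eqref{eq:submod}, and the second is at most $\dist(X^*,U)/d$.

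Part (b) follows from~\eqref{eq:submod} with $\Lambda=L_U+\ZZ X^*$, because
$\Lambda\cap T=L_{U\cap T}+\ZZ X^*$.

For (c), let $I$ be the index of $L_Z+L_T$ in $L_{Z+T}$. By~\eqref{eq:submod},
$H(Z\cap T)\cdot I\cdot H(Z+T)\le H(Z)H(T)$. As $Y\in L_{Z+T}$, we can write
$IY=\zeta'+Y'$ with $\zeta'\in L_Z$ and $Y'\in L_T$. Then
$IX^*-dY'=I\zeta+d\zeta'$ lies in $L_{Z\cap T}$. Hence $d$ divides
$I\cdot d(Z\cap T)$, and (c) follows.
\end{proof}

\begin{lemma}\label{lem:modcut}
Let $Z$ be a subspace and $g$ a form with integer coefficients such that
$g(L_Z)=c\ZZ$ with $c>0$. Let $d\ge1$. If $X^*\in L_Z+d\ZZ^N$ and
$d\mid g(X^*)$, then $X^*\in L_{Z\cap\ker g}+d'\ZZ^N$ for $d'=d/\gcd(c,d)$.
\end{lemma}

\begin{proof}
Take $w\in L_Z$ with $g(w)=c$, and write $X^*=\zeta+mw+dY$ with
$\zeta\in L_{Z\cap\ker g}$, $m\in\ZZ$ and $Y\in\ZZ^N$. Applying $g$ shows that
$d\mid mc$, so $d'\mid m$.
\end{proof}

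\subsection{Proof of Proposition~\ref{prop:structure}: the potential argument}

A \emph{state} consists of a subspace $W\ni X^*$ and subspaces
$U_j,Z_j\subseteq W\cap\ker z_j$ for $0\le j\le r$, with
$U_0\supseteq\dots\supseteq U_r$. For a subspace $S\subseteq W$, put
\[
\widehat H(S)=\min\{H(T):S\subseteq T\subseteq W\}.
\]
The minimum exists because squares of heights are positive integers. Define
\[
S_j=U_j+Z_j+\QQ X^*,\qquad
\Theta_j=\frac{\alpha(U_j)\beta(Z_j)}{\widehat H(S_j)},\qquad
\Phi=H(W)\prod_{j=0}^r\Theta_j^{2^j}.
\]
Lemma~\ref{lem:ab}(a) gives $\Theta_j\ge1$, so $H(W)\le\Phi$. To
\emph{restrict} a state to a subspace $S$ with $X^*\in S\subseteq W$ is to
intersect all its subspaces with $S$. The \emph{cost} of the restriction is
$\kappa=H(S)/\widehat H(S)\ge1$.

\begin{claim}\label{claim:restrict}
A restriction to $S$ of cost $\kappa$ multiplies $H(W)$ and each $\Theta_j$ by
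at most $\kappa$. It does not increase $\Theta_j$ if $U_j\subseteq S$.
\end{claim}

\begin{proof}
The assertion on $H(W)$ follows from $\widehat H(S)\le H(W)$. Write $U=U_j$ and
$Z=Z_j$. The new value of $\Theta_j$ is $\alpha(U\cap S)\beta(Z\cap S)/H(T)$
for some subspace $T\subseteq S$ that contains $U\cap S$, $Z\cap S$ and $X^*$.
Put $Z'=Z\cap(U+T)$. Then $U\cap S=U\cap T$ and $Z\cap S=Z'\cap S$. Three
applications of Lemma~\ref{lem:ab} give
\[
\alpha(U\cap S)\le\alpha(U)\frac{H(T)}{H(U+T)},\quad
\beta(Z')\le\beta(Z)\frac{H(U+T)}{H(Z+U+T)},\quad
\beta(Z\cap S)\le\beta(Z')\frac{H(S)}{H(Z'+S)}.
\]
We multiply them and use $H(Z+U+T)\ge\widehat H(S_j)$. This shows that
$\Theta_j$ is multiplied by at most $H(S)/H(Z'+S)\le\kappa$. If $U\subseteq S$,
then $Z'\subseteq S$ and this factor is $1$.
\end{proof}

\begin{claim}\label{claim:hyperplane}
Suppose that $U_j$ is replaced by a hyperplane $U'$ of $U_j$ with
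$\alpha(U')\le\eta\,\alpha(U_j)$. Then $\Theta_j$ is multiplied by at most
$\eta$. The same holds with $Z_j$ and $\beta$ in place of $U_j$ and $\alpha$.
\end{claim}

\begin{proof}
The new value is $\alpha(U')\beta(Z_j)/H(T)$ for some $T\subseteq W$ that
contains $U'$, $Z_j$ and $X^*$. If $U_j\subseteq T$, then
$H(T)\ge\widehat H(S_j)$ and we are done. Otherwise $U'=U_j\cap T$, and
Lemma~\ref{lem:ab}(b) gives
$\alpha(U')/H(T)\le\alpha(U_j)/H(U_j+T)\le\alpha(U_j)/\widehat H(S_j)$. For
$Z_j$, use Lemma~\ref{lem:ab}(c) instead.
\end{proof}

We start from the state $W=\QQ^N$, $U_j=\ker z_0\cap\dots\cap\ker z_j$,
$Z_j=\ker z_j$. Here $H(W)=2^\sigma$ and $H(U_j)=2^\sigma/B_0$. Since the
divisors are sorted, $\dist(X^*,U_j)\le(r+1)B_0z_j(X^*)$. Also
$H(Z_j)\le2^\sigma$ and $d(Z_j)=z_j(X^*)$. Thus $\Theta_j\le(r+1)2^{2\sigma}$,
and initially $\log\Phi=O(2^r(\sigma+r))$. We now apply the following four
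moves, in any order, for as long as possible.

\paragraph{Move 1.}
\emph{If $S_j\ne W$ for some $j$, restrict the state to $S_j$.}
Let $\kappa$ be the cost. The spaces $U_j$ and $Z_j$ do not change, and the
denominator of $\Theta_j$ becomes $H(S_j)$. So $\Theta_j$ is divided by
$\kappa$. For $i>j$ we have $U_i\subseteq S_j$. By
Claim~\ref{claim:restrict}, $\Phi$ is multiplied by at most
\[
\kappa^{\,1+(2^0+\dots+2^{j-1})-2^j}=1 .
\]

\paragraph{Move 2.}
Suppose that $F_i$ spans a line in $W^*$. Let $f$ be the form on this line with
$f(L_W)=\ZZ$ and $f(X^*)>0$. The members of $F_i$ are integer multiples of $f$.
Let $m$ be the GCD of the multipliers, so that $\gcd F_i(X)=|mf(X)|$ for
$X\in L_W$.
\emph{If $\gamma_i\ne mf$ in $W^*$, restrict the state to
$S=\ker(\gamma_i-mf)\subseteq W$.}
The form $\gamma_i-mf$ vanishes at $X^*$ and takes integer values on $L_W$. Its
norm on $W$ is at most $\eta$, because $mf$ is no longer than a non-zero member
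of $F_i$. By~\eqref{eq:cut}, $H(S)\le\eta H(W)$. As $S$ is a hyperplane of $W$,
the cost is at most $\eta$.

\paragraph{Move 3.}
Let $u$ be the orthogonal projection of $X^*$ onto $U_j$.
\emph{If a row $a$ does not vanish on $U_j$ and $a(u)\le0$, replace $U_i$ by
$U_i\cap\ker a$ for all $i\ge j$.}
Let $a'$ be the form on $U_j+\QQ X^*$ that agrees with $a$ on $U_j$ and
vanishes at $X^*$. Since $a(X^*)\ge0$,
\[
0\le a'(X^*-u)=-a(u)\le a(X^*-u).
\]
The vector $X^*-u$ is orthogonal to $U_j$, so $\norm{a'}\le\norm a\le\eta$. The
form $a'$ takes integer values on $L_{U_i}+\ZZ X^*$, and its kernel in this
lattice is $L_{U_i\cap\ker a}+\ZZ X^*$. By~\eqref{eq:cut}, $\alpha(U_i)$ is
multiplied by at most $\eta$.

\paragraph{Move 4.}
\emph{If $F\to G$ is a rule, $F$ vanishes on $Z_j$, and $g\in G$ does not,
replace $Z_j$ by $Z_j\cap\ker g$.}
Here $d(Z_j)$ divides $\gcd F(X^*)$, and hence $g(X^*)$. Let
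$g(L_{Z_j})=c\ZZ$ with $c>0$. By~\eqref{eq:cut}, $H(Z_j)$ is multiplied by at
most $\eta/c$. By Lemma~\ref{lem:modcut}, $d(Z_j)$ is divided by at most $c$.
So $\beta(Z_j)$ is multiplied by at most $\eta$.

\medskip
By Claims~\ref{claim:restrict} and~\ref{claim:hyperplane}, each move multiplies
$\Phi$ by at most $\eta^{2^{r+1}}$. Each move also lowers the sum of the
dimensions of the $2r+3$ subspaces in the state. The process thus stops after
at most $(2r+3)N$ moves. As $\eta^N<3$, the final state satisfies
$\log H(W)\le\log\Phi=O(2^r(\sigma+r))$.

At all times, $U_j$ is the set of common zeros in $W$ of a set of rows that
includes $z_j$. Since Moves 3 and 2 no longer apply, (S1) and (S3) hold. Since
Move 4 does not apply, the forms vanishing on $Z_j$ make up a closed subspace
of $W^*$, which then contains $\cl(z_j)$. Since Move 1 does not apply,
$U_j+Z_j=W\cap\ker z_j$. A form in $\cl(z_j)\cap V_j$ vanishes on this
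hyperplane, which proves (S2). \qed

\section{A local-to-global construction}\label{sec:global}

We now prove Proposition~\ref{prop:main}. Fix $W$, $U_j$ and $V_j$ as in
Proposition~\ref{prop:structure}. In this section all forms are elements of
$W^*$, and their kernels and norms are taken in $W$. Put
\[
L=L_W,\qquad\Delta=3H(W),\qquad\mu=\log\Delta+\sigma+r,\qquad s=(r+2)(3k+1).
\]
Then $\mu\le2^{O(r)}\sigma$, and both $\log N$ and $\log s$ are $O(\mu)$.

Set $U_{r+1}=\{0\}$ and $V_{r+1}=W^*$. The \emph{level} of a form is the least
$t$ such that it lies in $V_t$. Put $M_j=\cl(z_j)$, and from now on let $Z_j$
be the set of common zeros of $M_j$. As $M_0=W^*$, (S2) gives $V_0=\QQ x_0$. If
$z_j$ has level $t$, then $t\le j$, and (S2) gives
\begin{equation}\label{eq:transversal}
M_j\cap V_t=\QQ z_j,\qquad\text{that is,}\qquad U_t+Z_j=\ker z_j .
\end{equation}
We also record a consequence of (S3):
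\begin{equation}\label{eq:line}
\text{every line in $W^*$ that contains no divisor is closed.}
\end{equation}

\subsection{Bounds on contents, ratios and directions}

A \emph{flat} is the set of common zeros in $W$ of a set of short forms.
Examples are $W$, $U_t$, $Z_j$ and their intersections. Let $F$ be a set of
forms with integer values on $L$, and let $T\subseteq W$. The \emph{content}
$\cont(F,T)$ is the GCD of all $f(Y)$ with $f\in F$ and $Y\in L_T$. It is $0$
exactly when $F$ vanishes on $T$.

Let $g_1,\dots,g_m$ be linearly independent short forms. Put
$T_t=\ker g_1\cap\dots\cap\ker g_t$, with $T_0=W$, and
$c_t=\cont(g_t,T_{t-1})$. Applying~\eqref{eq:cut} $m\le N$ times gives
\begin{equation}\label{eq:flat}
H(T_m)\cdot c_1\cdots c_m\le\Delta .
\end{equation}
So every flat has height at most $\Delta$, and every set of short forms has
content at most $\Delta$ on every flat. Moreover, the image of $L$ under
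$(g_1,\dots,g_m)$ has a triangular basis with diagonal $c_1,\dots,c_m$. Its
index in $\ZZ^m$ is therefore at most $\Delta$.

We say that $i$ is \emph{tied to} $j$ if $\cl(F_i)=M_j$. In that case we put
$\rho_{ij}=\gcd F_i(X^*)/z_j(X^*)$. Our solution will reproduce these ratios.

\begin{lemma}\label{lem:ratio}
In lowest terms, the numerator and the denominator of each $\rho_{ij}$ are at
most $\Delta$.
\end{lemma}

\begin{proof}
Let $F$ and $G$ be $F_i$ and $\{z_j\}$, in either order. It suffices to show
that $d_0=\gcd F(X^*)$ divides $C\cdot\gcd G(X^*)$ for some integer
$1\le C\le\Delta$. The space $\cl(F)$ has a basis $g_1,\dots,g_m$ in which each
$g_t$ belongs either to $F$, or to the conclusion of a rule whose premise lies
in the span of $g_1,\dots,g_{t-1}$. Define $T_t$ and $c_t$ as above, and put
$d_t=d_{t-1}/\gcd(c_t,d_{t-1})$.

We claim that $X^*\in L_{T_t}+d_t\ZZ^N$ for all $t$. This is clear for $t=0$.
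Assume it for $t-1$. If $g_t\in F$, then $d_{t-1}\mid d_0\mid g_t(X^*)$.
Otherwise the premise of the rule vanishes on $T_{t-1}$, so $d_{t-1}$ divides
its values at $X^*$, and again $d_{t-1}\mid g_t(X^*)$. Lemma~\ref{lem:modcut}
gives the claim for $t$.

As $G$ vanishes on $T_m$, we get $d_m\mid\gcd G(X^*)$. By~\eqref{eq:flat} we
can take $C=c_1\cdots c_m$.
\end{proof}

For each $F_i$ of rank at least $2$, fix linearly independent $f_i,g_i\in F_i$
such that the level of $f_i$ is at least that of $g_i$. The level of $f_i$ is
positive, since $V_0$ is a line.

\begin{lemma}\label{lem:directions}
Each $U_t$ has a basis of vectors in $L$ of norm at most $\Delta$. For
$1\le t\le r+1$ there is $u_t\in L_{U_{t-1}}$ of norm $2^{O(\mu)}$ such that
$a(u_t)\ge1$ for all rows $a$ of level $t$, and $f_i(u_t)\ne0$ for all $f_i$ of
level $t$.
\end{lemma}

\begin{proof}
Consider the cone of points of $U_t$ at which all rows are non-negative. It
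spans $U_t$ by (S1). It is pointed, because every coordinate is a row up to
sign. Its extreme rays span one-dimensional flats, so their primitive
generators have norm at most $\Delta$. Choose the basis among these generators.

Every combination of the basis of $U_{t-1}$ with coefficients in
$\{1,\dots,k+1\}$ is positive on the rows of level $t$, and has norm at most
$N(k+1)\Delta$. The product of the $f_i$ of level $t$ is a non-zero polynomial
of degree at most $k$ in the coefficients. So it is non-zero at one of these
combinations.
\end{proof}

\subsection{Test pairs and difficult primes}

Let $\mathcal F$ be the family consisting of the sets $F_i$, the sets
$\{z_j\}$, and the sets $\{h_i\}$ with $h_i\ne0$ in $W^*$. None of them
vanishes on $W$. We define \emph{test pairs} $(f,e)$ of forms, whose values we
will keep as coprime as possible.
\begin{itemize}
\item[(T1)] If $f_i$ has level $t$, then
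$\big(f_i,\ f_i(u_t)g_i-g_i(u_t)f_i\big)$ is a test pair of level $t$.
\item[(T2)] Let $z_j$ have level $t\ge1$, and let $F\in\mathcal F$ vanish on
$U_t\cap Z_j$ but not on $Z_j$. Fix $g\in F$ that does not vanish on $Z_j$.
By~\eqref{eq:transversal}, $U_t+(Z_j\cap\ker g)$ is a hyperplane of $\ker z_j$.
Since $z_j(u_t)>0$, the space $U_t+(Z_j\cap\ker g)+\QQ u_t$ is a hyperplane of
$W$. Let $e$ be a form with this kernel and $e(L)=\ZZ$. Then $(z_j,e)$ is a
test pair of level $t$.
\end{itemize}
In a test pair $(f,e)$ of level $t$, the form $e$ is non-zero and takes integer
values on $L$, and $e(u_t)=0\ne f(u_t)$. Also $\norm e\le2^{O(\mu)}$. For (T2)
this holds because $\norm e\le H(\ker e)\le\Delta^2\norm{u_t}$
by~\eqref{eq:cut} and~\eqref{eq:submod}. The members of $\mathcal F$ and the
test pairs together number at most $s$.

For non-empty $J\subseteq\{1,\dots,r\}$, let $G_J$ consist of the $z_j$ with
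$j\in J$ and the members of all $F_i$ with $i$ tied to some $j\in J$. Fix a
maximal linearly independent subset of $G_J$. It maps $L$ onto a sublattice of
some $\ZZ^m$; let $I_J$ be the index of that sublattice.

Let $D$ be the product of $(2s)!$ and the following positive integers:
\begin{itemize}
\item[(D1)] all non-zero contents $\cont(F,T)$, where $F\in\mathcal F$ and $T$
is $W$, some $U_t$, or some $U_t\cap Z_j$;
\item[(D2)] $|f(u_t)|$ and $\cont(e,W)$ for each test pair $(f,e)$ of level
$t$, and also $\cont(g,Z_j)$ for each pair of kind (T2);
\item[(D3)] $z_j(u_t)$ and the index of $L_{U_t}+L_{Z_j}+\ZZ u_t$ in $L$, for
each $z_j$ of level $t\ge1$;
\item[(D4)] the numerators and denominators of the $\rho_{ij}$, and the indices
$I_J$.
\end{itemize}
These are at most $2^{O(r)}k$ integers, and each is at most $2^{O(\mu)}$. Indeed,
$\cont(e,W)\le H(W)\norm e$ by~\eqref{eq:cut}, the index in (D3) is at most
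$\Delta^2\norm{u_t}$ by~\eqref{eq:submod}, and the others were bounded above.
Hence $\log D\le2^{O(r)}k\mu$. The prime factors of $D$ play the role of the
difficult primes of~\cite{DHMP24}.

\subsection{Local solutions}

Let $\ZZ_p$ denote the $p$-adic integers and $v_p$ the $p$-adic valuation. Put
$L^p=L\otimes\ZZ_p$ and $L^p_T=L_T\otimes\ZZ_p$, and write
$v_p(F(X))=\min_{f\in F}v_p(f(X))$. We call $X\in L^p$ \emph{balanced at $p$}
if $x_0(X)$ is a unit, all $z_j(X)$ are non-zero, and
\[
v_p(F_i(X))=v_p(\rho_{ij})+v_p(z_j(X))\qquad\text{whenever $i$ is tied to $j$.}
\]
Let $M\ne W^*$ be closed and let $v\ge1$. We say that $X$ has \emph{type
$(M,v)$ at $p$} if, for every $F\in\mathcal F$, we have $v_p(F(X))=v$ when
$F\subseteq M$ and $v_p(F(X))=0$ otherwise. If $p\nmid D$, such a point is
balanced at $p$. Indeed $x_0\notin M$, and if $i$ is tied to $j$, then
$v_p(\rho_{ij})=0$ and $F_i\subseteq M$ is equivalent to $z_j\in M$.

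If $Y$ is Haar-uniform in $L^p_T$, then $g(Y)$ is uniform in
$\cont(g,T)\ZZ_p$. A union bound gives the following principle.
\begin{itemize}
\item[$(*)$] Let $p\nmid D$, so that $p>s$. Let $X\in L^p$ and $T\subseteq W$.
There is $Y\in L^p_T$ such that $v_p(F(X+Y))=0$ for all $F\in\mathcal F$ with
$p\nmid\cont(F,T)$.
\end{itemize}

\begin{lemma}\label{lem:start}
There are a positive integer $Q_0$, divisible by every prime factor of $D$, and
a point $X_0\in L$ with $x_0(X_0)=1$, such that
$\log Q_0$ and $\log\norm{X_0}$ are at most $2^{O(r)}k\mu$ and the following
hold.
\begin{itemize}
\item[(a)] For every prime $p\mid Q_0$, the point $X_0$ is balanced at $p$, and
$v_p(F(X_0))<v_p(Q_0)$ for all $F\in\mathcal F$.
\item[(b)] $Q_0\nmid e(X_0)$ for every test pair $(f,e)$.
\item[(c)] If $h_i\ne0$ and $\cl(F_i)\ne\cl(h_i)$, then some prime
$p>2^\sigma$ dividing $Q_0$ divides exactly one of $\gcd F_i(X_0)$ and
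$h_i(X_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose a point $X_p\in L^p$ and an exponent $n_p$ for two kinds of primes.

\emph{Primes dividing $D$.}
Put $\delta=v_p(D)\ge1$. The point $X^*$ is balanced at $p$. Among all balanced
points, let $X$ minimize $\sum_jv_p(z_j(X))$. We claim that consecutive
elements $a<b$ of the set $\{v_p(z_j(X)):0\le j\le r\}$ satisfy
$b-a\le4\delta$.

Suppose not, and let $J=\{j:v_p(z_j(X))\ge b\}$. Note that $0\notin J$. By
(D4), all forms in $G_J$ have valuation at least $b-\delta$ at $X$. As
$v_p(I_J)\le\delta$, some $Y\in p^{b-2\delta}L^p$ agrees with $X$ on $G_J$. Put
$X'=X-Y+Y/p$. Passing from $X$ to $X'$ divides the value of every form in $G_J$
by $p$. If $j\notin J$, then $z_j$ and the $F_i$ with $i$ tied to $j$ have
valuation at most $a+\delta<b-2\delta-1$ at $X$, so they have the same
valuation at $X'$. Thus $X'$ is balanced, contradicting minimality.

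As $v_p(z_0(X))=0$, it follows that all divisors and all tied $F_i$ have
valuation less than $m=(4r+2)\delta$ at $X$. So $X+p^mY$ is balanced for every
$Y\in L^p$. Let $t$ be least with $p^t>s$, and put $n_p=m+\delta+t$. Let $F$ be
a member of $\mathcal F$, or the set $\{e\}$ for a test pair $(f,e)$. By (D1)
and (D2), $v_p(\cont(F,W))\le\delta$. Hence, for uniform $Y$, the event
$v_p(F(X+p^mY))\ge n_p$ has probability at most $p^{-t}<1/s$. Choose $Y$
outside all these events, and put $X_p=X+p^mY$. We have $t=1$ if $p>s$, and
$p^t\le s^2$ otherwise. Therefore
\[
\sum_{p\mid D}n_p\log p\le(4r+4)\log D+2s\log s .
\]

\emph{One further prime for each $i$ as in (c).}
Let $M$ be one of $\cl(F_i)$ and $\cl(h_i)$ that does not contain the other,
and let $T$ be the flat of its common zeros. Choose a prime $p>2^\sigma$, not
used before, that divides neither $D$ nor any non-zero $\cont(F,T)$ with
$F\in\mathcal F$. At most $2^\sigma+k+\log D+s\log\Delta$ primes are excluded,
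so we can take $\log p=O(\mu)$. By $(*)$ and (D1), there are $\zeta\in L^p_T$
with $v_p(F(\zeta))=0$ for all $F\in\mathcal F$ not contained in $M$, and
$Y\in L^p$ with $v_p(F(Y))=0$ for all $F\in\mathcal F$. Then $X_p=\zeta+pY$ has
type $(M,1)$. Put $n_p=2$.

\emph{Combining the local solutions.}
Let $Q_0=\prod_pp^{n_p}$, taken over both kinds of primes. Then
$\log Q_0\le2^{O(r)}k\mu$. Divide each $X_p$ by the unit $x_0(X_p)$. Since
$U_0=\ker x_0$, we now have $X_p\in X^*+L^p_{U_0}$. The CRT gives
$X_0\in X^*+L_{U_0}$ with $X_0\equiv X_p\pmod{p^{n_p}L^p}$ for all $p\mid Q_0$.
Every such point satisfies (a)--(c). Its distance from $U_0$ is
$H(W)/H(U_0)\le\Delta$. After reducing it modulo $Q_0$ times the basis of $U_0$
from Lemma~\ref{lem:directions}, we have $\norm{X_0}\le\Delta+NQ_0\Delta$.
\end{proof}

\subsection{Fixing the levels one at a time}

\begin{lemma}\label{lem:levels}
There are points $X_t\in L$ and positive integers $Q_t=Q_{t-1}R_t$, for
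$1\le t\le r+1$, such that $\log\norm{X_{r+1}}\le2^{O(r)}k\mu$ and the
following hold.
\begin{itemize}
\item[(L1)] $X_t-X_{t-1}\in Q_{t-1}L_{U_{t-1}}$, and $R_t$ is an integer
coprime to $Q_{t-1}$.
\item[(L2)] $a(X_t)\ge Q_{t-1}$ for every row $a$ of level $t$.
\item[(L3)] If $f_i$ has level $t$, every common prime factor of $f_i(X_t)$ and
$g_i(X_t)$ divides $Q_{t-1}$. If $z_j$ has level $t$, every prime factor of
$z_j(X_t)$ divides $Q_t$.
\item[(L4)] For every prime $p\mid R_t$ there is a divisor $z_j$ of level $t$
such that $X_t$ has type $(M_j,v_p(R_t)-1)$ at $p$.
\end{itemize}
If the bound on $\norm{X_{r+1}}$ is dropped, the values in (L2) can be made
arbitrarily large.
\end{lemma}

\begin{proof}
Suppose that $X_{t-1}$ and $Q=Q_{t-1}$ have been constructed. Let
$\lambda_{t-1}$ be the maximum of $s\mu$, $\log Q$ and $\log\norm{X_{t-1}}$.

\emph{Step I: fixing the forms of level $t$.}
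We look for $X'=X_{t-1}+\tau Qu_t$ with an integer
$\tau\ge2\norm{X_{t-1}}+1$. Every row $a$ of level $t$ then satisfies
$a(X')\ge\tau Q-2\norm{X_{t-1}}\ge Q$, and $a(X')$ tends to infinity with
$\tau$.

Let $(f,e)$ be a test pair of level $t$. The integer $e(X')=e(X_{t-1})$ does
not depend on $\tau$. It is non-zero by Lemma~\ref{lem:start}(b) and (L1), so
it has $O(\lambda_{t-1})$ prime factors. Let $p\nmid Q$ be one of them. Then
$p\nmid D$, so $p>2s$ and $p\nmid Qf(u_t)$. Thus $p\mid f(X')$ holds for
exactly one class of $\tau$ modulo $p$. Lemma~\ref{lem:sieve} provides
$\tau\le2^{O(\lambda_{t-1})}$, and also arbitrarily large $\tau$, such that
\begin{equation}\label{eq:coprime}
\text{no prime $p\nmid Q$ divides both $f(X')$ and $e(X')$, for any test pair
$(f,e)$ of level $t$.}
\end{equation}
The pairs (T1) show that the first part of (L3) holds for $X'$.

\emph{Step II: local solutions at the new primes.}
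Call a prime $p\nmid Q$ \emph{new} if it divides $z_j(X')$ for some $z_j$ of
level $t$. Fix such $p$ and $j$, and let $v=v_p(z_j(X'))$. We find
$X_p\in X'+L^p_{U_t}$ of type $(M_j,v)$. By (D3) we can write
\[
X'=\xi+\zeta+mu_t,\qquad\xi\in L^p_{U_t},\quad\zeta\in L^p_{Z_j},\quad m\in\ZZ_p .
\]
Since $z_j(X')=mz_j(u_t)$, (D3) also gives $v_p(m)=v$. Put
\[
X_p=\zeta+Y+m(u_t+Y'),
\]
where $Y\in L^p_{U_t\cap Z_j}$ is given by $(*)$ for the point $\zeta$, and
$Y'\in L^p_{U_t}$ is given by $(*)$ for the point $u_t$. Then
$X_p-X'\in L^p_{U_t}$. Let $F\in\mathcal F$.
\begin{itemize}
\item Suppose that $F\subseteq M_j$, so that $F(X_p)=mF(u_t+Y')$. If $F$ does
not vanish on $U_t$, this has valuation $v$ by (D1) and the choice of $Y'$.
Otherwise $F\subseteq\QQ z_j$ by~\eqref{eq:transversal}. The contents of $F$
and $z_j$ on $W$ are prime to $p$, so $v_p(F(X_p))=v_p(z_j(X_p))=v$.
\item Suppose that $F\not\subseteq M_j$. We have
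$F(X_p)\equiv F(\zeta+Y)\pmod p$. If $F$ does not vanish on $U_t\cap Z_j$, this
has valuation $0$ by (D1) and the choice of $Y$. Otherwise, let $g\in F$ and
$e$ be as in (T2). By~\eqref{eq:coprime}, $e(\zeta)=e(X')$ is a unit. As $e$
vanishes on $Z_j\cap\ker g$, its restriction to $Z_j$ is an integer multiple of
$g/\cont(g,Z_j)$. By (D2), $g(\zeta+Y)=g(\zeta)$ is a unit as well.
\end{itemize}
So $X_p$ has type $(M_j,v)$.

\emph{Step III: imposing the new local solutions.}
Let $R_t$ be the product of the powers $p^{v+1}$ over all new primes. By the
CRT there is $X_t\in X'+QL_{U_t}$ with $X_t\equiv X_p\pmod{p^{v+1}L^p}$ for
every new $p$. By Lemma~\ref{lem:directions} we can take
$\norm{X_t-X'}\le NQ_t\Delta$. The forms in $V_t$ have the same values at $X_t$
and at $X'$, so (L1)--(L4) hold.

\emph{Size.}
Let $r_t$ be the number of divisors of level $t$. We have
$\log\norm{X'}=O(\lambda_{t-1})$ and $R_t\le\norm{X'}^{2r_t}$. So
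$\lambda_t\le C(1+r_t)\lambda_{t-1}$ for an absolute constant $C$. Since
$\sum_{t\ge1}r_t\le r$, we obtain
$\lambda_{r+1}\le C^{r+1}2^r\lambda_0\le2^{O(r)}k\mu$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Put $X=X_{r+1}$ and $Q=Q_{r+1}$. Then $x_0(X)=1$ and
$\log\norm X\le2^{O(r)}k\sigma$. We show that the coordinates $x_1,\dots,x_n$
of $X$ form the required solution.

By (L1), $X$ agrees with $X_t$ on $V_t$, and $X\equiv X_t\pmod{Q_tL}$. For a
prime $p\mid Q_t$, the valuations $v_p(F(X_t))$ with $F\in\mathcal F$ are less
than $v_p(Q_t)$, so they are the same at $X$. Hence Lemma~\ref{lem:start}(a)
and (c) and properties (L2)--(L4) remain true for $X$. In particular, $X$ is
balanced at every prime factor of $Q$, and $\gcd F_i(X)\ne0$ for all $i$.

A row of level $0$ is a multiple of $x_0$, so it has the same value at $X$ and
at $X^*$. The other rows are positive at $X$ by (L2). Thus all rows are
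non-negative at $X$, and $\gamma_i(X)\ge1$ for all $i$.

\begin{claim}\label{claim:tied}
If $i$ is tied to $j$, then $\gcd F_i(X)=\rho_{ij}z_j(X)$.
\end{claim}

\begin{proof}
The two sides have the same valuation at every $p\mid Q$. Let $p\nmid Q$, so
that $v_p(\rho_{ij})=0$. No divisor has a value at $X$ that is divisible by
$p$. For positive levels this is (L3), and at level $0$ the value is a content
listed in (D1). It remains to see that $p\nmid\gcd F_i(X)$. If $F_i$ has rank
at least $2$, this is (L3). Otherwise $F_i$ spans a line whose closure contains
$z_j$. By~\eqref{eq:line}, the line itself contains a divisor $z$. Then
$\gcd F_i(X)=z(X)\cont(F_i,W)/\cont(z,W)$, which is prime to $p$.
\end{proof}

\begin{claim}\label{claim:upper}
For all $i$ we have $\gcd F_i(X)\le\gamma_i(X)$, with equality for rigid
constraints.
\end{claim}

\begin{proof}
Suppose first that $F_i\subseteq M_j$ and $\gamma_i\in\QQ z_j$ for some $j$, as
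is the case for every rigid constraint. Then $i$ is tied to $j$ and
$\gamma_i=\rho_{ij}z_j$, so Claim~\ref{claim:tied} gives equality. If $F_i$ has
rank $1$, equality holds by (S3).

In the remaining case, let $t$ be the level of $\gamma_i$. Whenever
$F_i\subseteq M_j$, we have $\gamma_i\in M_j\setminus\QQ z_j$, and so $t>j$ by
(S2). Taking $j=0$ gives $t\ge1$. Let $p$ be a prime factor of $\gcd F_i(X)$.
It divides $Q$ by (L3). If $p\mid R_{t'}$, then (L4) shows that
$F_i\subseteq M_j$ for some $z_j$ of level $t'$, whence $t'\le j<t$. Thus
$p\mid Q_{t-1}$ in all cases, and $v_p(F_i(X))<v_p(Q_{t-1})$. It follows that
$\gcd F_i(X)$ divides $Q_{t-1}$, which is at most $\gamma_i(X)$ by (L2).
\end{proof}

Since the rows are non-negative at $X$, we have $Ax\le b$. By
Claim~\ref{claim:upper}, the rigid constraints hold, and
$\gcd F_i(X)\le h_i(X)$ whenever ${\sim_i}\in\{\le,=\}$. It remains to check
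the constraints with relation $\ne$, and the inequality $\gcd F_i(X)\ge h_i$
when $h_i$ is constant and ${\sim_i}\in\{=,\ge\}$. There are three cases.
\begin{itemize}
\item Let $h_i=0$ in $W^*$. The GCD is positive both at $X$ and at $X^*$, so
the constraint holds at $X$.
\item Let $h_i\ne0$ and $\cl(F_i)\ne\cl(h_i)$. The prime $p$ of
Lemma~\ref{lem:start}(c) shows that $\gcd F_i(X)\ne h_i(X)$. If $h_i$ is a
constant, then $0<|h_i|<2^\sigma<p$. So $p$ divides $\gcd F_i(X)$, which
therefore exceeds $h_i$.
\item Let $h_i\ne0$ and $\cl(F_i)=\cl(h_i)$. If the line $\QQ h_i$ contains a
divisor $z_j$, then $i$ is tied to $j$ and $\gcd F_i(X)=\rho_{ij}z_j(X)$.
Otherwise the line is closed by~\eqref{eq:line}, so it contains $F_i$. By (S3)
it contains $\gamma_i$, and $\gcd F_i(X)=\gamma_i(X)$. In either case the pair
$(\gcd F_i(X),h_i(X))$ is a positive multiple of the corresponding pair at
$X^*$, so the constraint holds at $X$.
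\end{itemize}
Hence $X$ gives a solution. Finally, a row $b_jx_0-A_jx$ of level $0$ has the
same value at $X$ and at $X^*$. A row of positive level is unbounded above on
the set of solutions, by the last assertion of Lemma~\ref{lem:levels} and
because the verification above did not use the bound on $\norm X$. \qed

\section{The size of feasible and optimal solutions}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:np}}

The first bound of Theorem~\ref{thm:main} follows from
Proposition~\ref{prop:main} and $\sigma=O(n\ell)$. For the second, let $x^*$ be
an optimal solution and put $v=c^\intercal x^*$.

If $v<0$, add the inequality $c^\intercal x\le0$ to the program and apply
Proposition~\ref{prop:main} to $x^*$. The objective is bounded below, so the
resulting solution has value $v$. Its entries have at most $2^{O(r)}kn\ell$
bits.

If $v\ge0$, then $v$ has at most $2^{O(r)}kn\ell$ bits, because it does not
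exceed the value of a small feasible solution. Add the inequality
$c^\intercal x\le v$. The constant $v$ affects only $B_0$, so the new program
has $\sigma\le2^{O(r)}kn\ell$. All its solutions are optimal, and
Proposition~\ref{prop:main} provides one whose entries have at most
$2^{O(r)}k^2n\ell$ bits. This proves Theorem~\ref{thm:main}.

Both problems in Corollary~\ref{cor:np} contain integer programming, so they
are \np-hard. A solution can be checked in time polynomial in its size and in
$S$. It thus suffices to show that satisfiable inputs have solutions of
polynomial bit length. For (a), this is Theorem~\ref{thm:main}. For (b), take a
solution, keep the atoms that it satisfies, and add inequalities fixing the
sign of each left-hand side $f$, so that $|f|$ becomes linear. Replace
$f\nmid g$ by $\gcd(f,g)\ne|f|$. Replace all divisibilities
$f\mid g_1,\dots,f\mid g_q$ with the same left-hand side by the single
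constraint $\gcd(f,g_1,\dots,g_q)=|f|$. (As usual, $0$ divides only $0$.) This
gives a feasible GCD program with $r\le C\log S$, all of whose solutions
satisfy the formula. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Put $m=\lfloor n/2\rfloor$, $q=\lfloor k/4\rfloor$, $t=\lfloor r/2\rfloor$ and
$R=2^{(\ell-1)m}$. As $n$ is large, $R$ is large and $q\le R^{1/4}$. Both
programs use the variables $x_1,\dots,x_m,y,w_0,\dots,w_t$, of which there are
at most $n$. The equations $x_1=1$ and $x_{j+1}=2^{\ell-1}x_j$ make every
integer $0\le a<R$ the value of a linear polynomial $\langle a\rangle$ in
$x_1,\dots,x_m$, with non-negative coefficients less than $2^{\ell-1}$.

By Chebyshev's estimates, an interval $(M/2,M)$ contains $\Omega(M/\log M)$
primes for large $M$. Choose distinct primes $p_1,\dots,p_q$ in $(R/2,R)$, and
let $P$ be their product. Split the integers in $(P/2,P)$ into at most $3P/R$
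blocks of at most $R$ consecutive integers. Since $\log P\le q\log R$, some
block contains $\Omega(R/(q\log R))\ge q$ primes. Let $y^*$ be its first
element, and let $y^*+a_1,\dots,y^*+a_q$ be distinct primes in it, so that
$0\le a_i<R$. Note that $\log y^*=\Omega(kn\ell)$.

Both programs contain the constraints
\[
y\ge0,\qquad
\gcd\big(y-\langle y^*\bmod p_i\rangle,\ \langle p_i\rangle\big)\ge2
\quad(1\le i\le q).
\]
These say that $y\in\{y^*,y^*+P,y^*+2P,\dots\}$. Both programs also contain the
inequalities $w_j\ge1$ for $0\le j\le t$, and the squaring constraints
of~\cite{LOW15},
\[
\gcd(w_{j-1},w_j)=w_{j-1},\qquad\gcd(w_{j-1}+1,w_j)=w_{j-1}+1\qquad(1\le j\le t).
\]
These are $2t\le r$ rigid constraints. They can be satisfied for every
$w_0\ge1$, and they force $w_j\ge w_{j-1}^2$. Hence $\log w_t\ge2^t\log w_0$.

For (a), add the equation $w_0=y$. Every solution then has
$\log w_t\ge2^t\log y^*=\Omega(2^{r/2}kn\ell)$.

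For (b), add instead the constraints
\[
\gcd\big(y+\langle a_i\rangle,\ w_0\big)\ge2\qquad(1\le i\le q),
\]
and minimize $y$. There are $2q+2t\le k$ GCD constraints in total. The optimal
value is $y^*$, attained with $w_0=\prod_i(y^*+a_i)$. In every optimal
solution, $w_0$ is a positive multiple of this product of distinct primes.
Hence $\log w_t\ge2^tq\log y^*=\Omega(2^{r/2}k^2n\ell)$. \qed

\end{document}
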